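\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}

\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\ketbra}[2]{\ket{#1}\!\bra{#2}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\dm}{\mathrm{d}_{\max}}
\newcommand{\fn}[1]{\|#1\|_{\mathrm F}}
\newcommand{\HH}{\mathcal H}
\newcommand{\bl}{\beta_{\mathrm{LOCC}}}

\title{Locally Noneffective Unitary Operations and the CHSH Inequality in Arbitrary Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The maximal Fu distance $\dm(\rho)$ measures how far a bipartite state $\rho$ can be moved by a local unitary that fixes its reduced states. Gharibian, Kampermann and Bru\ss\ [Quantum Inf.\ Comput.\ 9, 1013 (2009)] computed it for three families of states, and proved for two qubits that $\dm>1/\sqrt2$ forces a violation of the CHSH inequality. We extend this relation to all dimensions. After one local measurement whose outcome is announced, and without postselection, every state attains a CHSH value of at least $2\sqrt2\,\dm(\rho)$. This is optimal at every value $\dm\geq1/\sqrt2$. It follows that the maximum of $\dm$ over separable states is $1/\sqrt2$ in every dimension, which answers a question of those authors, and that no bound entangled state exceeds this value. We also obtain optimal lower bounds on three entanglement measures in terms of $\dm$. Finally, we unify the three known formulae, add one for qudit--qutrit states with nondegenerate qutrit marginal, and show that $\dm$ is NP-hard to compute but efficiently approximable to any fixed accuracy.
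\end{abstract}

\section{Introduction}

A unitary operation on one half of a bipartite system can change the joint state while leaving both reduced states as they were. Fu~\cite{F06} proposed the size of this change as an indicator of entanglement. He showed that its maximum, $\dm(\rho)$, is at most $1/\sqrt2$ for separable states of two qubits, whereas entangled states reach $1$.

Gharibian, Kampermann and Bru\ss~\cite{GKB} derived formulae for $\dm$ for pseudopure, Werner and two-qubit states. They proved that a two-qubit state with $\dm>1/\sqrt2$ violates the CHSH inequality. For separable states on $\HH^M\otimes\HH^N$ they obtained
\begin{equation}\label{eq:old}
\dm(\rho)\leq\sqrt{2(M-1)(N-1)/(MN)},
\end{equation}
which gives no information once $(M-2)(N-2)\geq2$. They also found that the criterion misses three constructions of bound entangled states. They asked for the tight form of~(\ref{eq:old}), whether every entangled state has $\dm>0$, and whether there is a formula for general mixed states.

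Datta and Gharibian~\cite{DG} answered the second question by showing that nonzero discord implies $\dm>0$, and they bounded $\dm$ in terms of purity. When the unitary acts on a qubit, $\dm^2$ is twice the measurement-induced nonlocality of Luo and Fu~\cite{LF}, which is then known in closed form. Related optimizations over local unitaries are studied in~\cite{G12,GSRBI}. To our knowledge, the other two questions have remained open, and the CHSH implication has not been extended to general dimensions.

Our main result, Theorem~\ref{thm:main}, is this extension. For every state $\rho$, Bob has a measurement that leaves him with a qubit and such that, once Alice is told the outcome, the two reach an average CHSH value of at least $2\sqrt2\,\dm(\rho)$. No protocol of local operations and classical communication (LOCC) can guarantee more when $\dm\geq1/\sqrt2$, and without a preparatory step the statement fails already for two qutrits. The proof bounds $\dm$ by a convex minimization problem and builds Bob's measurement from its Lagrange multipliers.

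Section~\ref{s:def} sets up this minimization. Section~\ref{s:max} treats closed formulae and the complexity of the general case. Section~\ref{s:chsh} proves the main result. Section~\ref{s:be} deduces the tight threshold for separable and bound entangled states and quantifies the entanglement above it. Section~\ref{s:con} collects the remaining questions.

\section{Definition and Block Form of the Fu Distance}\label{s:def}

Let $\rho$ act on $\HH^M\otimes\HH^N$, with $M,N\geq2$. Alice holds the first factor and Bob the second. We abbreviate $I\otimes U$ to $U$ for operators of Bob, and write $\psi=\ketbra\psi\psi$. A unitary $U$ is \emph{cyclic} if $[U,\rho_B]=0$. With $\fn{\cdot}$ the Frobenius norm, set
\begin{equation}\label{eq:def}
\dd(\rho,U)=\frac{\fn{\rho-U\rho U^\dagger}}{\sqrt2}=\sqrt{\Tr\rho^2-\Tr(\rho U\rho U^\dagger)},\qquad
\dm(\rho)=\max_{U\text{ cyclic}}\dd(\rho,U).
\end{equation}
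In particular $\dm(\rho)^2\leq\Tr\rho^2$.

By an \emph{eigenbasis} we mean an orthonormal basis $\{\ket j\}_{j=0}^{N-1}$ of eigenvectors of $\rho_B$, with eigenvalues $q_j$. In such a basis write
\[
\rho=\sum_{j,k}\rho_{jk}\otimes\ketbra jk,\qquad a_{jk}=a_{kj}=\fn{\rho_{jk}}.
\]
The blocks $\rho_{jk}$ with $j\neq k$ are traceless. A unitary is cyclic exactly when it has the form $U=\sum_ju_j\ketbra jj$ in some eigenbasis. It multiplies $\rho_{jk}$ by $u_j\bar u_k$, so that
\begin{equation}\label{eq:block}
\dd(\rho,U)^2=\sum_{j\neq k}a_{jk}^2\,(1-\re u_j\bar u_k).
\end{equation}
This expansion also appears in~\cite{GSRBI}. We shall compare the weights $a_{jk}^2$ with weights of product form.

\begin{defn}
Fix an eigenbasis. A vector $t\in[0,\infty)^N$ is a \emph{cover} if $t_jt_k\geq a_{jk}^2$ for all $j\neq k$. It is \emph{exact} if all these are equalities. With $S=\sum_jt_j$ and $t_{\max}=\max_jt_j$, put
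\[
g(t)=\begin{cases}S&\text{if }t_{\max}\leq S/2,\\ 2\sqrt{t_{\max}(S-t_{\max})}&\text{otherwise.}\end{cases}
\]
\end{defn}

\begin{lemma}\label{l:cover}
If $t$ is a cover, then $\dd(\rho,U)\leq g(t)\leq\sum_jt_j$ for every unitary $U$ diagonal in the given eigenbasis. If $t$ is exact, some such $U$ attains $g(t)$.
\end{lemma}
\begin{proof}
By~(\ref{eq:block}), $\dd(\rho,U)^2\leq S^2-|\sum_jt_ju_j|^2$, with equality if $t$ is exact. We now use the polygon argument of~\cite{GKB}. If $t_{\max}\leq S/2$, the $t_j$ are the sides of a possibly degenerate polygon, so the sum can be made zero. Otherwise its least modulus is $2t_{\max}-S$, by the triangle inequality. Substitution gives $g(t)^2$ in both cases.
\end{proof}

Positivity of $\rho$ gives $|\bra{ij}\rho\ket{lk}|^2\leq\bra{ij}\rho\ket{ij}\bra{lk}\rho\ket{lk}$. Summing over $i$ and $l$ shows that $q$ is a cover in every eigenbasis, and hence
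\begin{equation}\label{eq:marg}
\dm(\rho)\leq g(q).
\end{equation}
The main theorem uses the cover with the smallest sum, which has the following structure.

\begin{lemma}\label{l:dual}
In every eigenbasis there are a cover $t$ and numbers $\mu_{jk}=\mu_{kj}\geq0$, for $j\neq k$, such that
\begin{equation}\label{eq:kkt}
\sum_{k\neq j}\mu_{jk}=t_j\ \text{ for all }j,\qquad\text{and}\qquad \mu_{jk}>0\ \Rightarrow\ t_jt_k=a_{jk}^2>0.
\end{equation}
\end{lemma}
\begin{proof}
The covers form a nonempty closed subset of $[0,\infty)^N$, so some cover $t$ minimizes $\sum_jt_j$. Let $J$ be the set of $j$ with $a_{jk}>0$ for some $k\neq j$. Then $t_j>0$ on $J$, and $t_j=0$ elsewhere by minimality. The numbers $s_j=\ln t_j$, $j\in J$, minimize $\sum_{j\in J}e^{s_j}$ subject to
\[
s_j+s_k\geq2\ln a_{jk}\quad\text{for each pair $\{j,k\}$ with }a_{jk}>0.
\]
These constraints are affine, so the Karush--Kuhn--Tucker conditions hold at the minimum. They provide a multiplier $\mu_{jk}\geq0$ for each such pair, zero unless its constraint is tight, with $e^{s_j}=\sum_k\mu_{jk}$. Set $\mu_{jk}=0$ for all other pairs.
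\end{proof}

\section{Computing the Maximal Fu Distance}\label{s:max}

\subsection{States with an Exact Cover}

\begin{theorem}\label{thm:formula}
Let $\rho$ be a state on $\HH^M\otimes\HH^N$.
\begin{enumerate}
\item If $t$ is, up to reordering, a cover in every eigenbasis and is exact in one of them, then $\dm(\rho)=g(t)$.
\item Let $N=3$, and let $\rho_B$ have distinct eigenvalues. If $x\geq y\geq z$ are the numbers $a_{01}^2,a_{02}^2,a_{12}^2$ in decreasing order, then
\[
\dm(\rho)=\begin{cases}2\sqrt{x+y}&\text{if }xy\geq z(x+y),\\ (xy+yz+zx)/\sqrt{xyz}&\text{otherwise.}\end{cases}
\]
\end{enumerate}
\end{theorem}
\begin{proof}
Part 1 is immediate from Lemma~\ref{l:cover}. In part 2 the eigenbasis is unique up to phases and order. Order it so that $(x,y,z)=(a_{01}^2,a_{02}^2,a_{12}^2)$. If $z>0$, then $t=(xy,xz,yz)/\sqrt{xyz}$ is an exact cover. Its largest entry is $t_0$, and $t_0(t_1+t_2)=x+y$, so part 1 gives the formula. If $z=0$, then~(\ref{eq:block}) is at most $4(x+y)$, with equality for $u=(-1,1,1)$.
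\end{proof}

Part 1 contains the three formulae of~\cite{GKB}. For a pseudopure state $\epsilon\psi+(1-\epsilon)I/(MN)$ with $\epsilon>0$, every eigenbasis is a Schmidt basis of $\ket\psi$. Thus $t_j=\epsilon\lambda_j$ is exact, where the $\lambda_j$ are the squared Schmidt coefficients. For a Werner state $\alpha I+\gamma\sum_{j,k}\ketbra{jk}{kj}$, the cover $t_j=|\gamma|$ is exact in every basis, so $\dm=N|\gamma|$. For $N=2$ and any $M$, take $t_0=t_1$ to be the largest value of $a_{01}$ over all eigenbases. Part 2 adds all qudit--qutrit states outside a set of measure zero.

\subsection{General Mixed States}

We next show that no efficiently computable formula covers all states, unless $\mathrm P=\mathrm{NP}$. Maximizing~(\ref{eq:block}) is the rank-two Max-Cut problem, which is known to be hard~\cite{Pid}. We need instances that come from states and lie at the threshold $1/\sqrt2$. Our reduction uses the triangle gadget found in~\cite{KPTWY}.

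\begin{theorem}\label{thm:hard}
Given a state $\rho$ on $\HH^N\otimes\HH^N$ with rational entries, it is NP-hard to distinguish $\dm(\rho)^2\geq\frac12+\frac1{54N^5}$ from $\dm(\rho)^2\leq\frac12-\frac1{54N^5}$. This holds even if $\rho_B$ is diagonal with distinct eigenvalues.
\end{theorem}
\begin{proof}
We reduce from 3-colourability of a connected graph $G$ with $n\geq2$ vertices and $m$ edges. Complete each edge to a triangle with a new vertex, and take three disjoint copies of the result. The new graph has $N=3(n+m)$ vertices and is the edge-disjoint union of $3m$ triangles $T$. Its adjacency matrix $H$ therefore satisfies, for all phases $u_j$,
\[
\sum_{j\neq k}H_{jk}(1-\re u_j\bar u_k)=27m-D(u),\qquad D(u)=\sum_T\Big|\sum_{j\in T}u_j\Big|^2 .
\]

If $G$ is 3-colourable, colour one copy properly with cube roots of unity, and multiply this colouring by $e^{\pm2\pi i/3}$ on the other two. Then $D(u)=0$ and $\sum_ju_j=0$.

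Conversely, suppose that $D(u)\leq1/(16n^2)$, and consider one copy of $G$. Across each edge, the angle $\phi\in[0,\pi]$ between the two phases obeys $|2\cos(\phi/2)-1|\leq1/(4n)$. Hence $\phi>\pi/2$. On $[\pi/2,\pi]$ the derivative of $2\cos(\phi/2)$ has modulus at least $1/\sqrt2$, so $|\phi-2\pi/3|\leq\sqrt2/(4n)$. Rotate all phases so that one vertex has phase $1$. Following a spanning tree, we see that every vertex is within angle $\sqrt2/4$ of a cube root of unity. Adjacent vertices get different roots, because $\sqrt2/2<\pi/2$. Thus $G$ is 3-colourable.

Now let $\eta=1/(10N)$ and $b\in[\frac12,\frac34]$. Define $\rho=\sum_{j,k}R_{jk}\ketbra{jj}{kk}$ by
\[
R_{jj}=q_j=\frac1N+\frac{2j-N+1}{10N^2},\qquad R_{jk}=\frac{b+\eta H_{jk}}N\quad(j\neq k).
\]
The $q_j$ are distinct and sum to $1$. The matrix $NR$ is the sum of $b$ times the all-ones matrix, the matrix $\eta H\geq-0.1\,I$, and a diagonal matrix with entries at least $0.15$. So $\rho$ is a state, its cyclic unitaries are diagonal, and $a_{jk}=R_{jk}$. Put $\kappa=(2b\eta+\eta^2)/N^2$, which lies in $[\eta/N^2,2\eta/N^2]$. Equation~(\ref{eq:block}) becomes
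\[
\dd(\rho,U)^2=V(b)-\frac{b^2}{N^2}\Big|\sum_ju_j\Big|^2-\kappa D(u),\qquad V(b)=b^2+27m\kappa .
\]
Let $\delta=\eta/(48n^2N^2)\geq1/(54N^5)$. Then $\dm^2=V(b)$ if $G$ is 3-colourable, and $\dm^2\leq V(b)-3\delta$ if it is not. Since $m\leq N/3$ and $N\geq9$, we have $V(\frac12)<\frac12$, $V(\frac34)>\frac12+2\delta$ and $0<V'\leq2$. Scanning $b$ in steps of $\delta/2$ thus finds, in polynomial time, a rational $b$ with $\frac12+\delta\leq V(b)\leq\frac12+2\delta$.
\end{proof}

The gap in Theorem~\ref{thm:hard} has to shrink with the dimension, as the next result shows.

\begin{theorem}\label{thm:approx}
Given $0<\delta\leq\frac12$ and a state $\rho$ with rational entries in an eigenbasis of $\rho_B$, one can compute $\dm(\rho)^2$ to within $\delta$ in time $2^{O(\delta^{-2}\log(1/\delta))}$ times a polynomial in the input size.
\end{theorem}
\begin{proof}
By~(\ref{eq:def}) we must minimize $f(L)=\Tr(\rho L\rho L^\dagger)=\fn{\sqrt\rho L\sqrt\rho}^2$ over cyclic unitaries. This is a convex quadratic form, and on contractions it is 2-Lipschitz in the operator norm. Call an eigenspace of $\rho_B$ \emph{heavy} if its eigenvalue exceeds $\delta/3$, and \emph{light} otherwise. We relax the problem to operators $U_0\oplus K$ that preserve every eigenspace, where $U_0$ is unitary on the heavy part and $K$ is a contraction on the light part.

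The relaxation lowers the minimum by at most $\delta/3$. Indeed, take a singular value decomposition $K=\sum_js_j\ketbra{v_j}{w_j}$ in which $\ket{v_j}$ and $\ket{w_j}$ lie in the same eigenspace, with eigenvalue $q_j$. Replace each $s_j$ by $s_j\pm i\sqrt{1-s_j^2}$, with independent uniform signs. This gives a random cyclic unitary $U$ with
\[
\mathbb E f(U)=f(U_0\oplus K)+\sum_j(1-s_j^2)\,f(\ketbra{v_j}{w_j}).
\]
Here $f(\ketbra{v_j}{w_j})=\Tr\big(\bra{v_j}\rho\ket{v_j}\bra{w_j}\rho\ket{w_j}\big)\leq q_j^2$, since both factors are positive operators on $\HH^M$ of trace $q_j$. The sum of $q_j^2$ over the light part is at most $\delta/3$.

The heavy part has dimension less than $3/\delta$. We can therefore enumerate a $\delta/6$-net of the admissible $U_0$ with $2^{O(\delta^{-2}\log(1/\delta))}$ elements, at a further loss of $\delta/3$. For each element, the minimization over $K$ is a convex quadratic problem on a product of operator-norm balls. The ellipsoid method solves it to within $\delta/3$ in polynomial time.
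\end{proof}

\section{The CHSH Inequality in Arbitrary Dimensions}\label{s:chsh}

For a positive bipartite operator $\sigma$, not necessarily normalized, let
\[
\beta(\sigma)=\max\Tr\big(\sigma\,[A_0\otimes(B_0+B_1)+A_1\otimes(B_0-B_1)]\big),
\]
where the maximum is over Hermitian contractions. A state violates the CHSH inequality if $\beta>2$. We also allow the parties to process the state before the settings are chosen, as in~\cite{Pop,Mas}. Let $\bl(\rho)$ be the supremum of $\sum_i\beta(\sigma_i)$ over LOCC protocols on one copy of $\rho$, where the $\sigma_i$ are the unnormalized outputs of all branches. Let $\beta_\to(\rho)\leq\bl(\rho)$ be the same supremum over protocols consisting of one announced measurement by Bob, so that $\sigma_i=K_i\rho K_i^\dagger$ with $K_i:\HH^N\to\HH^2$ and $\sum_iK_i^\dagger K_i=I$. No outcome is discarded in either quantity.

We need two lemmas. The first uses the observables of~\cite{HHH95}, in the qubit--qudit form given in~\cite{BCM}.

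\begin{lemma}\label{l:qubit}
Let $\sigma=\sum_{j,k=0}^1\sigma_{jk}\otimes\ketbra jk$ be positive on $\HH^M\otimes\HH^2$, with $\Tr\sigma_{01}=0$. Then $\beta(\sigma)\geq4\sqrt2\,\fn{\sigma_{01}}$.
\end{lemma}
\begin{proof}
Let $X,Y$ be Pauli operators of Bob, and put
\[
R_0=\Tr_B(\sigma X)=\sigma_{01}+\sigma_{01}^\dagger,\qquad R_1=\Tr_B(\sigma Y)=i(\sigma_{01}-\sigma_{01}^\dagger).
\]
These are Hermitian and traceless, and $\fn{R_0}^2+\fn{R_1}^2=4\fn{\sigma_{01}}^2$. Let $r_l$ be the trace norm of $R_l$. The positive and negative parts of $R_l$ each have trace $r_l/2$, so $\fn{R_l}^2\leq r_l^2/2$. Choose $A_l=\operatorname{sgn}R_l$ and $B_{0,1}=\cos\theta\,X\pm\sin\theta\,Y$. The CHSH value is $2r_0\cos\theta+2r_1\sin\theta$. For the best $\theta$ it equals $2\sqrt{r_0^2+r_1^2}\geq4\sqrt2\,\fn{\sigma_{01}}$.
\end{proof}

The second is due to Masanes~\cite{Mas}; we recall the argument.

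\begin{lemma}\label{l:jordan}
If $\bl(\rho)>b\geq2$, there are $E:\HH^M\to\HH^2$ and $K:\HH^N\to\HH^2$ such that the two-qubit state proportional to $(E\otimes K)\rho(E\otimes K)^\dagger$ has $\beta>b$.
\end{lemma}
\begin{proof}
Every branch of an LOCC protocol has product Kraus operators. By convexity of $\beta$, one of them yields a normalized state with $\beta>b$. The optimal observables may be taken to have eigenvalues $\pm1$. By Jordan's lemma, each party's space is then an orthogonal sum of subspaces of dimension at most two, invariant under both of that party's observables. The CHSH value is an average over pairs of such subspaces, so it exceeds $b$ on one pair.
\end{proof}

We can now state the main result. With $\ket{\Phi^\pm}=(\ket{00}\pm\ket{11})/\sqrt2$, define in any dimensions
\begin{equation}\label{eq:rc}
\rho_c=\tfrac{1+c}2\,\Phi^++\tfrac{1-c}2\,\Phi^-,\qquad0\leq c\leq1.
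\end{equation}
Note that $\rho_0=\frac12(\ketbra{00}{00}+\ketbra{11}{11})$ is separable.

\begin{theorem}\label{thm:main}
Every state $\rho$ on $\HH^M\otimes\HH^N$ satisfies
\begin{equation}\label{eq:main}
\beta_\to(\rho)\geq2\sqrt2\,\dm(\rho).
\end{equation}
If $N=2$, the same bound holds for $\beta(\rho)$. The bound is optimal at every value of $\dm$ in $[1/\sqrt2,1]$, even for general LOCC protocols:
\[
\dm(\rho_c)=\sqrt{(1+c^2)/2},\qquad\bl(\rho_c)=2\sqrt2\,\dm(\rho_c).
\]
\end{theorem}
\begin{proof}
Choose an eigenbasis in which an optimal cyclic unitary is diagonal, and take $t$ and $\mu$ from Lemma~\ref{l:dual}. Bob's measurement has the Kraus operators
\[
K_{jk}=\sqrt{\frac{\mu_{jk}}{t_j}}\,\ketbra0j+\sqrt{\frac{\mu_{jk}}{t_k}}\,\ketbra1k\qquad(j<k,\ \mu_{jk}>0),
\]
together with $\ketbra0j$ for each $j$ with $t_j=0$. The first condition in~(\ref{eq:kkt}) says that this measurement is complete. By the second, the off-diagonal block of $K_{jk}\rho K_{jk}^\dagger$ is
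\[
\frac{\mu_{jk}}{\sqrt{t_jt_k}}\,\rho_{jk}=\frac{\mu_{jk}}{a_{jk}}\,\rho_{jk}.
\]
This block is traceless and has Frobenius norm $\mu_{jk}$. The remaining outcomes have $\beta\geq0$. Lemma~\ref{l:qubit}, Equation~(\ref{eq:kkt}) and Lemma~\ref{l:cover} now give
\[
\beta_\to(\rho)\geq4\sqrt2\sum_{j<k}\mu_{jk}=2\sqrt2\sum_jt_j\geq2\sqrt2\,\dm(\rho).
\]
If $N=2$, then $\dm(\rho)\leq2a_{01}$ in the chosen basis, and Lemma~\ref{l:qubit} applies to $\rho$ itself.

We turn to optimality. Exchanging Bob's $\ket0$ and $\ket1$ is cyclic for $\rho_c$ and maps it to an orthogonal state. So $\dm(\rho_c)^2=\Tr\rho_c^2=(1+c^2)/2$. By~(\ref{eq:main}) and Lemma~\ref{l:jordan}, it remains to prove $\beta(\omega)\leq2\sqrt{1+c^2}$ for every state
\[
\omega=\frac1p(E\otimes K)\rho_c(E\otimes K)^\dagger ,
\]
where $p$ is the normalization. Restricting to the local supports, we may take $E$ and $K$ to be $2\times2$.

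A two-qubit vector with coefficient matrix $L$ has squared norm $\fn L^2\geq2|\det L|$, and its normalization has concurrence $2|\det L|/\fn L^2$~\cite{Woo}. For both vectors $(E\otimes K)\ket{\Phi^\pm}$ we have $2|\det L|=|\det E\det K|$. Hence $p\geq|\det E\det K|$. Since $\rho_c=c\,\Phi^++(1-c)\rho_0$ and the concurrence $C$ is convex,
\[
C(\omega)\leq c\,|\det E\det K|/p\leq c.
\]
Verstraete and Wolf~\cite{VW} proved that $\beta(\omega)\leq2\sqrt{1+C(\omega)^2}$ for all two-qubit states, which completes the argument.
\end{proof}

For $M=N=2$ we recover the implication of~\cite{GKB}. In general, if $\dm(\rho)>1/\sqrt2$, a filter on Bob's side alone produces a state that violates the CHSH inequality. It follows that Alice can steer the unprocessed state $\rho$ with two binary measurements. Otherwise, filtering Bob's hidden states would give a local model for the filtered state (compare~\cite{Qui}).

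The theorem also gives a meaning to an anomaly observed in~\cite{GKB}, namely that a pure state has $\dm=1$ as soon as $\max_j\lambda_j\leq\frac12$. By~(\ref{eq:main}), such a state can be brought to the maximal CHSH value with certainty. This agrees with Nielsen's theorem~\cite{Nie}, by which $\max_j\lambda_j\leq\frac12$ is the condition for deterministic LOCC conversion to $\Phi^+$.

The preparatory step cannot be dropped. Let $\rho=\epsilon\psi+(1-\epsilon)I/9$, with $\ket\psi$ a maximally entangled state of two qutrits. Then $\dm(\rho)=\epsilon$, but Ito, Imai and Avis~\cite{IIA} showed that $\beta(\rho)\leq2$ for all $\epsilon\leq4/(3\sqrt2+1)\approx0.763$. A larger threshold does suffice, independently of the dimensions.

\begin{theorem}\label{thm:plain}
If $\dm(\rho)\geq0.96$, then $\beta(\rho)>2$.
\end{theorem}
\begin{proof}
Write $\rho=p\psi+(1-p)\tau$, where $p$ is the largest eigenvalue, $\ket\psi$ is an eigenvector for it, and $\tau$ is a state. We have $0.96^2\leq\Tr\rho^2\leq\min\{p,\,p^2+(1-p)^2\}$, so $p\geq0.95$. Let $\lambda_0\geq\lambda_1\geq\cdots$ be the squared Schmidt coefficients of $\ket\psi$. Equation~(\ref{eq:marg}) gives $\max_jq_j\leq0.64$, and hence $p\lambda_0\leq0.64$.

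Following Gisin and Peres~\cite{GP}, take observables that are block diagonal on the pairs $\{0,1\},\{2,3\},\dots$ of Schmidt vectors, and equal to $1$ elsewhere. With optimal two-qubit observables~\cite{HHH95}, a pair with weights $\lambda\geq\lambda'$ contributes
\[
2\sqrt{(\lambda+\lambda')^2+4\lambda\lambda'}\geq2\big[\lambda+\lambda'+(2\sqrt2-2)\lambda'\big].
\]
On squaring, this inequality reduces to $(8-4\sqrt2)\lambda'(\lambda-\lambda')\geq0$. An unpaired weight $\lambda$ contributes $2\lambda$. Since $2(\lambda_1+\lambda_3+\cdots)\geq1-\lambda_0$, the value on $\psi$ is at least $2+(2\sqrt2-2)(1-\lambda_0)$. The value on $\tau$ is at least $-2\sqrt2$ by Tsirelson's bound. Therefore
\[
\beta(\rho)\geq2p+(2\sqrt2-2)(p-0.64)-2\sqrt2(1-p).
\]
The right side increases with $p$ and exceeds $2.01$ at $p=0.95$.
\end{proof}

\section{Fu Distances of Bound Entangled and Distillable States}\label{s:be}

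\subsection{The Tight Threshold}

\begin{theorem}\label{thm:sep}
Every state with $\dm(\rho)>1/\sqrt2$ is distillable. For all $M,N\geq2$, the maximum of $\dm$ equals $1/\sqrt2$ on each of the following sets: the separable states, the states with positive partial transpose, and the undistillable states.
\end{theorem}
\begin{proof}
If $\dm(\rho)>1/\sqrt2$, then by Theorem~\ref{thm:main} and Lemma~\ref{l:jordan} local filters turn $\rho$ into a two-qubit state with $\beta>2$. That state is entangled, and every entangled two-qubit state is distillable~\cite{HHH97}. Each of the three sets contains $\rho_0$, which has $\dm=1/\sqrt2$, and consists of undistillable states~\cite{HHH98}.
\end{proof}

This replaces~(\ref{eq:old}) by the optimal bound. It also shows that the failure of the criterion on the three constructions examined in~\cite{GKB} is general. No bound entangled state, whatever the sign of its partial transpose, has a larger Fu distance than the separable state $\rho_0$.

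\subsection{Entanglement Above the Threshold}

Finally, we determine how much entanglement a given value of $\dm$ guarantees. Let $h$ denote the binary entropy, $E_F$ the entanglement of formation, and $E_R$ the relative entropy of entanglement.

\begin{theorem}\label{thm:fid}
Suppose that $\dm(\rho)\geq1/\sqrt2$, and put $c=\sqrt{2\dm(\rho)^2-1}$. A deterministic LOCC protocol turns one copy of $\rho$ into a two-qubit state $\omega$ with $\Tr(\omega\Phi^+)\geq(1+c)/2$. Consequently
\begin{equation}\label{eq:meas}
\|\rho^{T_B}\|_1\geq1+c,\qquad E_F(\rho)\geq h\Big(\frac{1+\sqrt{1-c^2}}2\Big),\qquad E_R(\rho)\geq1-h\Big(\frac{1+c}2\Big).
\end{equation}
All three inequalities are equalities for $\rho_c$.
\end{theorem}
\begin{proof}
Let $U$ be an optimal cyclic unitary, $\sigma=U\rho U^\dagger$ and $\Delta=\rho-\sigma$. Both partial traces of $\Delta$ vanish. Its positive and negative parts $\Delta_\pm$ have trace at most $1$, and $\fn{\Delta_+}^2+\fn{\Delta_-}^2=1+c^2$. Since $\rho$ and $\sigma$ differ by a local unitary, we may exchange them and assume $\fn{\Delta_+}^2\geq(1+c^2)/2$. Let $x$ be the largest eigenvalue of $\Delta$, with eigenvector $\ket\psi$. Then
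\[
(1+c^2)/2\leq\fn{\Delta_+}^2\leq\min\{x,\ x^2+(1-x)^2\},
\]
which forces $x\geq(1+c)/2$. We show that fidelity $x$ can be reached. Let $\lambda$ be the largest squared Schmidt coefficient of $\ket\psi$.

Suppose first that $\lambda\leq\frac12$. By~\cite{Nie}, an LOCC channel $\Lambda$ maps $\psi$ to $\Phi^+$. The operator $\Lambda^\dagger(\Phi^+)$ lies between $0$ and $I$ and has expectation $1$ in $\ket\psi$, so it is at least $\psi$. Hence $\Tr(\Lambda(\rho)\Phi^+)\geq\Tr(\rho\psi)\geq x$.

Now suppose that $\lambda>\frac12$. Enlarging the smaller space, assume $M=N$, and write in Schmidt bases
\[
\ket\psi=\sqrt\lambda\,\ket{00}+\sqrt{1-\lambda}\,\ket\varphi,\qquad\ket\varphi=\sum_{j\geq1}\sqrt{\nu_j}\,\ket{jj},\qquad\sum_{j\geq1}\nu_j=1.
\]
Put $P=\ketbra00$, $Q=I-P$, $\Omega=\ketbra{00}\varphi+\ketbra\varphi{00}$ and $s=\sqrt{\lambda(1-\lambda)}\leq\frac12$. Define
\[
W=\psi-(\lambda-\tfrac12)(P\otimes I-I\otimes Q)=\tfrac12P\otimes P+s\,\Omega+(1-\lambda)\varphi+(\lambda-\tfrac12)Q\otimes Q .
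\]
Since $\varphi\leq Q\otimes Q$ and $s\leq\frac12$,
\[
0\leq\tfrac12(P\otimes P+\varphi)+s\,\Omega\leq W\leq\tfrac12(P\otimes P+Q\otimes Q)+s\,\Omega .
\]
The partial traces of $\Delta$ vanish, so $x=\Tr(\Delta W)$. As $\Tr(\sigma W)\geq0$, we obtain
\begin{equation}\label{eq:x}
x\leq\Tr(\rho W)\leq\tfrac12\Tr\big(\rho\,(P\otimes P+Q\otimes Q)\big)+\tfrac12|\Tr(\rho\,\Omega)|.
\end{equation}
Let Bob measure with Kraus operators $\sqrt{\nu_j}\ketbra00+\ketbra1j$, $j\geq1$, and announce $j$. Alice then applies the channel with Kraus operators $\ketbra00+\ketbra1j$ and $\ketbra1l$ for $l\notin\{0,j\}$. The average output $\omega$ satisfies
\[
\bra{00}\omega\ket{00}=\Tr(\rho\,P\otimes P),\quad\bra{11}\omega\ket{11}=\Tr(\rho\,Q\otimes Q),\quad\bra{00}\omega\ket{11}=\bra{00}\rho\ket\varphi .
\]
The right side of~(\ref{eq:x}) is thus the larger of $\Tr(\omega\Phi^\pm)$. A local phase flip exchanges $\Phi^+$ and $\Phi^-$, so fidelity $x$ is reached in this case too.

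Applying the same random Pauli operator to both qubits makes $\omega$ Bell diagonal without changing $F=\Tr(\omega\Phi^+)$. For a Bell diagonal state with largest weight $F\geq\frac12$, the three quantities in~(\ref{eq:meas}) equal $2F$, $h(\frac12+\sqrt{F(1-F)})$ and $1-h(F)$ respectively, and none of the three can increase under LOCC~\cite{VidW,BDSW,VPRK}. These expressions increase with $F$, which proves~(\ref{eq:meas}). Equality holds for $\rho_c$ because it is Bell diagonal with $F=(1+c)/2$.
\end{proof}

\section{Conclusions and Open Problems}\label{s:con}

The value $1/\sqrt2$, first found for two qubits, is the threshold of the Fu criterion in every dimension. Every state above it is distillable and steerable, and violates the CHSH inequality after one announced measurement. At each value of $\dm$ above the threshold, the states~(\ref{eq:rc}) minimize both the CHSH value reachable by LOCC and the three entanglement measures in~(\ref{eq:meas}). This settles the first question of~\cite{GKB}. Their third question has a negative answer for efficiently computable formulae unless $\mathrm P=\mathrm{NP}$, although any fixed accuracy can be reached in polynomial time.

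Two problems about unprocessed states remain. First, we have not found the least constant above which $\dm(\rho)$ forces $\beta(\rho)>2$ in all dimensions; Section~\ref{s:chsh} places it between $4/(3\sqrt2+1)$ and $0.96$. Second, we do not know whether every state with $\dm(\rho)>1/\sqrt2$ violates some Bell inequality without a preparatory step.

\end{document}
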